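\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb}

\newtheorem{teore}{Theorem}[section]
\newtheorem{defn}[teore]{Definition}
\newtheorem{lemat}[teore]{Lemma}
\newtheorem{prop}[teore]{Proposition}
\newtheorem{coro}[teore]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[teore]{Example}

\DeclareMathOperator{\DSpec}{DSpec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\comp}{comp}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The threshold graphs and cographs that need four distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum number $q(G)$ of distinct eigenvalues of a cograph $G$ is known to be at most $4$. We characterize the cographs with $q(G)=4$, and we show that every set of $q(G)$ real numbers is the set of eigenvalues of a matrix associated with $G$. We find the exact value of $q(G)$ for every threshold graph and, more generally, for every connected cograph that is not the join of two disconnected graphs.
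\end{abstract}

\maketitle

\section{Introduction}

For a simple graph $G$ on $|G|$ vertices, let $S(G)$ be the set of real symmetric matrices, indexed by the vertices, whose nonzero off-diagonal entries occur exactly at the edges of $G$. The diagonal is unrestricted. Writing $\DSpec(A)$ for the set of eigenvalues of $A$, we study
$$q(G)=\min\{|\DSpec(A)| \colon A\in S(G)\}.$$
Basic properties of this parameter are in Ahmadi et al.~\cite{ahmadi}, and the book~\cite{book} describes its role in the inverse eigenvalue problem of a graph.

Fallat and Mojallal~\cite{FM} computed $q(G)$ for several families of threshold graphs, including one with $q(G)=4$. They also described the threshold graphs with $q(G)=2$ through the existence of a matrix with orthogonal columns and a given pattern. Allem, Hoppen, Lazzarin, Sibemberg and Tura~\cite{AHLST} proved that every threshold graph has a matrix with eigenvalues in $\{-\lambda,0,\lambda,2\lambda\}$, for any $\lambda\neq0$, so that $q(G)\leq 4$. Their theorem has since been extended in two directions. Allem, F\"urer, Hoppen, Sibemberg and Trevisan~\cite{AFHST} obtained the same statement for all cographs. Breen, Fallat and Parenteau~\cite{BFP} showed that, for threshold graphs, any four real numbers may be used. The problem, raised in~\cite{AHLST}, of deciding which threshold graphs have $q(G)=2$, $3$ or $4$ was left open.

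Here we solve that problem, and we identify all cographs that attain the bound $4$. Our first result contains both of the extensions above.

\begin{teore}\label{thm:any}
Let $G$ be a cograph and let $\Lambda\subset\R$ satisfy $|\Lambda|\geq q(G)$. Then some $A\in S(G)$ has $\DSpec(A)\subseteq\Lambda$. In particular, this holds for every set $\Lambda$ of four real numbers.
\end{teore}

Since $q(G)\geq q(H)$ for each component $H$ of $G$, taking direct sums gives the following. It shows that cographs have what is called Property~C in~\cite{AHLST}.

\begin{coro}\label{cor:union}
If $G$ is a cograph with components $H_1,\ldots,H_r$, then $q(G)=\max_i q(H_i)$.
\end{coro}

It therefore suffices to consider connected cographs. Apart from $K_1$, each of them is a join $G_1\otimes G_2$ of two smaller cographs. Our characterization uses the following recursion.

\begin{defn}\label{def:kappa}
For a cograph $G$, the integer $\kappa(G)\geq0$ is defined as follows, where $g(G)$ denotes the number of components $H$ of $G$ with $\kappa(H)=0$.
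\begin{itemize}
\item[(a)] $\kappa(K_1)=0$, and $\kappa$ is additive over components.
\item[(b)] If $G$ is connected and $|G|\geq2$, choose a decomposition $G=G_1\otimes G_2$ with $|G_1|\geq|G_2|$, and put
$$\delta(G)=\kappa(G_1)+\min\{2,g(G_1)\}-2|G_2|.$$
Then $\kappa(G)=\max\{0,\delta(G)\}$, with one exception: $\kappa(G)=1$ if $|G_2|=1$, $\kappa(G_1)=0$ and $g(G_1)\geq3$.
\end{itemize}
\end{defn}

Our proofs are valid for any choice of decompositions, and they show that $\kappa$ does not depend on this choice. Let $\comp(G)$ be the number of components of $G$. A connected graph is \emph{$1$-tough} if $\comp(G-S)\leq|S|$ for every nonempty $S\subsetneq V(G)$. By a theorem of Jung~\cite{jung}, a connected cograph on at least three vertices is $1$-tough if and only if it is Hamiltonian.

\begin{teore}\label{thm:cograph}
Let $G=G_1\otimes G_2$ be a cograph, where $|G_1|\geq|G_2|$.
\begin{itemize}
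\item[(a)] $q(G)=4$ if and only if $\kappa(G_1)+\min\{2,g(G_1)\}>2|G_2|$.
\item[(b)] If $G_1$ or $G_2$ is connected, then $q(G)=2$ if and only if $G$ is $1$-tough.
\end{itemize}
\end{teore}

Part (b) applies to every connected cograph with an edge, except for the joins of two disconnected graphs. Such joins contain an induced $C_4$, so $q$ is now determined for all $\{P_4,C_4\}$-free graphs. For threshold graphs it can be read off the binary sequence (see Section~\ref{sec:rep}).

\begin{teore}\label{thm:threshold}
Let $G$ be a connected threshold graph with binary sequence $b_1\cdots b_n$, where $n\geq2$.
\begin{itemize}
\item[(a)] $q(G)=2$ if and only if each suffix $b_i\cdots b_n$ with $i\geq2$ has more ones than zeros.
\item[(b)] $q(G)=4$ if and only if the sequence has the form $b'\,001\,0^k\,1$, where $k\geq2$ and $b'$ is nonempty.
\item[(c)] $q(G)=3$ in all other cases.
\end{itemize}
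\end{teore}

Part (a) is a combinatorial counterpart of the criterion in~\cite{FM}, and the graphs with $q(G)=4$ in~\cite[Theorem~6.4]{FM} are those of part (b) for which $b'$ has only zeros.

The proofs build on several earlier ideas. Nowhere-zero eigenvectors were used to construct matrices for joins by Monfared and Shader~\cite{MS16}. Definition~\ref{def:realize} below is a variant of the generic realisability of Levene, Oblak and \v{S}migoc~\cite{LOS22}. Adding one dominating vertex while controlling multiplicities is the bordering method of Abiad et al.~\cite{abiad}, which is also the tool of~\cite{BFP}. We add a whole side of a join at once, and we match the construction with a lower bound.

Section~\ref{sec:rep} recalls how the graphs are represented. Section~\ref{sec:templates} constructs two families of matrices, called templates, and Section~\ref{sec:red} uses them to reduce a join to the components of its larger side. Theorems~\ref{thm:any} and~\ref{thm:cograph} are proved in Section~\ref{sec:proof}. Section~\ref{sec:alg} gives an algorithm and derives Theorem~\ref{thm:threshold}. Section~\ref{sec:final} discusses the case that remains open.

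\section{Representations of Cographs and Threshold Graphs}\label{sec:rep}

The join $G_1\otimes G_2$ is obtained from the disjoint union $G_1\cup G_2$ by adding all edges between $G_1$ and $G_2$. \emph{Cographs} are the graphs generated from single vertices by unions and joins~\cite{CLS}. A \emph{cotree} records these operations. We take it to be a binary tree whose leaves are the vertices and whose internal nodes are labelled $\cup$ or $\otimes$.

A \emph{threshold graph} with \emph{binary sequence} $b_1\cdots b_n$, where $b_1=0$, has vertices $v_1,\ldots,v_n$, and for $i<j$ the pair $v_iv_j$ is an edge exactly when $b_j=1$. It is a cograph, and for $n\geq2$ it is connected exactly when $b_n=1$.

\begin{Example}
The star $K_{1,3}=3K_1\otimes K_1$ falls under the exception in Definition~\ref{def:kappa}, so $\kappa(K_{1,3})=1$. Let $G_2$ be any cograph on $m$ vertices and let $G=(tK_{1,3}\cup2K_1)\otimes G_2$, where $4t+2\geq m$. Then $\delta(G)=t+2-2m$, so Theorem~\ref{thm:cograph} says that $q(G)=4$ exactly when $t\geq2m-1$. The case $t=m=1$ is the threshold graph $0001001$.
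\end{Example}

\section{Templates}\label{sec:templates}

The set $S(G)$ is invariant under $A\mapsto aA+bI$ for $a\neq0$. We may therefore assume throughout that $\Lambda$ is a finite set with $\min\Lambda=-1$ and $\max\Lambda=1$. A vector or matrix is \emph{nowhere-zero} if it has no zero entry.

\begin{defn}\label{def:realize}
Let $F\subset(-1,1)$ and $Y\subset\R^F\setminus\{0\}$ be finite. A symmetric matrix $A$ is an \emph{$(F,Y)$-matrix} if there are orthonormal vectors $x_f$, $f\in F$, such that
\begin{itemize}
\item[(i)] $Ax_f=fx_f$ for every $f\in F$;
\item[(ii)] the eigenvalues of $A$ on the orthogonal complement of these vectors lie in $\Lambda$;
\item[(iii)] $\sum_f y_fx_f$ is nowhere-zero for every $y\in Y$.
\end{itemize}
A graph $H$ \emph{realizes} $F$ if $S(H)$ contains an $(F,Y)$-matrix for every such $Y$. For an integer $1\leq c\leq|H|$, we call $H$ \emph{$c$-flexible} if it realizes every $F\subset(-1,1)\setminus\Lambda$ with $c\leq|F|\leq|H|$.
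\end{defn}

Thus $H$ realizes $\emptyset$ if some matrix in $S(H)$ has its spectrum in $\Lambda$. For $\beta\in\Lambda\cap(-1,1)$, it realizes $\{\beta\}$ if some such matrix also has a nowhere-zero $\beta$-eigenvector. The graph $K_1$ realizes every singleton.

\begin{defn}
A \emph{template} for a graph $G_2$ is a symmetric matrix
$$M=\begin{pmatrix}D&B\\B^T&C\end{pmatrix},$$
where $C\in S(G_2)$, the block $B$ is nowhere-zero, and $D$ is diagonal with distinct diagonal entries in $(-1,1)$. The set $\Sigma$ of these entries is the \emph{diagonal set} of $M$, and we use it to index the rows of $D$ and $B$.
\end{defn}

Our first family of templates comes from writing a matrix in a generic basis.

\begin{lemat}\label{lem:generic}
Let $G_2$ be a graph on $m$ vertices, let $p\geq m$ and put $N=p+m$. Let $\Delta$ be a symmetric matrix of order $N$ whose eigenvalues lie in $[-1,1]$ and have multiplicity at most $m$. If $m\geq2$, assume that $\Delta$ has at least three distinct eigenvalues. For every finite set $Y\subset\R^N\setminus\{0\}$, there is an orthogonal matrix $Q$ such that $Q^T\Delta Q$ is a template for $G_2$ with $\Sigma\cap\Lambda=\emptyset$, and $Q^Ty$ is nowhere-zero for all $y\in Y$.
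\end{lemat}

\begin{proof}
Enlarge $Y$ so that it contains an eigenvector for each eigenvalue of $\Delta$. For a unit vector $u$, put $r(u)=\Delta u-\langle u,\Delta u\rangle u$, which is orthogonal to $u$. Call a unit vector $u$ in a subspace $E$ a \emph{Ritz vector} of $E$ if $r(u)\perp E$. Equivalently, $u$ is an eigenvector of the compression of $\Delta$ to $E$.

The $p$-dimensional subspaces $E\subset\R^N$ form a Grassmannian of dimension $pm$. We show that each of three conditions on $E$ fails only on a set of smaller dimension. All the sets involved are semialgebraic, so dimensions may be counted along fibres and do not increase under projection~\cite{BCR}.

\smallskip
\noindent\emph{(1) Neither $E$ nor $E^\perp$ contains an eigenvector of $\Delta$.} This holds generically, because each eigenspace has dimension at most $m=\min\{p,m\}$.

\smallskip
\noindent\emph{(2) Every Ritz vector $u$ of $E$ or $E^\perp$ satisfies $\langle u,\Delta u\rangle\notin\Lambda$ and $\langle u,y\rangle\neq0$ for all $y\in Y$.} Since $\Delta$ is not scalar, the unit vectors that violate this form a set of dimension at most $N-2$. By (1), we need only consider those with $r(u)\neq0$. For each of them, the subspaces $E$ with $u\in E$ and $r(u)\in E^\perp$ form a Grassmannian of dimension $(p-1)(m-1)$. The same is true with $E$ and $E^\perp$ interchanged. The total dimension is at most $N-2+(p-1)(m-1)=pm-1$.

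\smallskip
\noindent\emph{(3) $\langle u,\Delta v\rangle\neq0$ for all Ritz vectors $u$ of $E$ and $v$ of $E^\perp$.} Assume (1) and (2). If $m=1$, then $\langle u,\Delta v\rangle v=r(u)\neq0$. Now let $m\geq2$ and suppose that $\langle u,\Delta v\rangle=0$. As $r(u)\in E^\perp$ and $r(v)\in E$, we have $\langle r(u),r(v)\rangle=0$. Together with $\langle u,v\rangle=\langle\Delta u,v\rangle=0$, this gives $\langle\Delta^2u,v\rangle=0$. By (2), $u$ has a nonzero component in at least three eigenspaces of $\Delta$, so $u,\Delta u,\Delta^2u$ are linearly independent. Hence the possible pairs $(u,v)$ form a set of dimension at most $(N-1)+(N-4)$. The vectors $u,r(v)\in E$ and $v,r(u)\in E^\perp$ are nonzero and pairwise orthogonal, so each pair confines $E$ to a Grassmannian of dimension $(p-2)(m-2)$. The total is at most $2N-5+(p-2)(m-2)=pm-1$.

\smallskip
Fix $E$ satisfying (1)--(3). Both compressions have simple eigenvalues, since an eigenspace of dimension two or more would contain a unit vector orthogonal to a given $y\in Y$. In a basis of Ritz vectors of $E$ and $E^\perp$, all requirements hold, except that the lower right block is a diagonal matrix $D'$ with distinct diagonal entries.

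For skew-symmetric $K$, the off-diagonal part of $e^KD'e^{-K}$ has derivative $K\mapsto KD'-D'K$ at $K=0$. This is a bijection onto the symmetric matrices with zero diagonal. By the inverse function theorem, there are arbitrarily small $K$ for which this off-diagonal part is a nonzero multiple of the adjacency matrix of $G_2$. (This is the Jacobian method of~\cite{MS13}.) A small rotation of the basis of $E^\perp$ preserves all the nowhere-zero conditions, which completes the proof.
\end{proof}

In the second family, one prescribed element of $\Lambda$ belongs to the diagonal set. Exponents in brackets denote multiplicities.

\begin{lemat}\label{lem:special}
Let $G_2$ be a graph on $m$ vertices and let $\beta\in\Lambda\cap(-1,1)$. Let $F\subset(-1,1)\setminus\{\beta\}$ and $Y\subset\R^F\setminus\{0\}$ be finite. There is a template $M$ for $G_2$ that is an $(F,Y)$-matrix, has spectrum $F\cup\{-1^{[m]},\beta^{[m-1]},1^{[m]}\}$, and satisfies
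$$|\Sigma|=|F|+2m-1\quad\text{and}\quad\Sigma\cap\Lambda=\{\beta\}.$$
If $F=\emptyset$ and $m\geq2$, then $M$ may be chosen with a nowhere-zero $\beta$-eigenvector.
\end{lemat}

\begin{proof}
\emph{Step 1: an auxiliary matrix.} Let $L=\diag(F)\oplus\beta I_{m-1}$, with diagonal entries $l_1,\ldots,l_\ell$, and let $p=\ell+m$. Consider a symmetric matrix
$$T=\begin{pmatrix}L&R\\R^T&-C\end{pmatrix},\qquad C\in S(G_2),$$
with spectrum in $(-1,1)$. Let $W=(I-T^2)^{1/2}$, let $P$ consist of the last $m$ columns of $I_p$, and put
$$M'=\begin{pmatrix}T&WP\\P^TW&C\end{pmatrix}.$$
The matrix $\left(\begin{smallmatrix}T&W\\W&-T\end{smallmatrix}\right)$ has square $I$ and trace $0$, and $M'$ is obtained from it by deleting $\ell$ rows and the corresponding columns. So $1$ and $-1$ are eigenvalues of $M'$, each with multiplicity at least $p-\ell=m$. For $i\leq\ell$, let $z_i=(We_i,-R^Te_i)$. From
$$Te_i=l_ie_i+PR^Te_i\quad\text{and}\quad P^TT^2e_i=l_iR^Te_i-CR^Te_i$$
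we get $M'z_i=l_iz_i$. The upper left block of $T^2$ is $L^2+RR^T$, so the $z_i$ are pairwise orthogonal and $\|z_i\|^2=1-l_i^2$. Thus $M'$ has the required spectrum.

Write $T=UDU^T$ with $U$ orthogonal and $D$ diagonal, and let $M=(U\oplus I)^TM'(U\oplus I)$. Its upper right block is $B=(I-D^2)^{1/2}U^TP$. For $y\in\R^\ell$, padded with zeros when necessary, the vector $\sum_iy_iz_i$ becomes $\big((I-D^2)^{1/2}U^Ty,\,-R^Ty\big)$ in the new basis. Divide the $f$-coordinate of each vector of $Y$ by $\sqrt{1-f^2}$, to account for the norms of the $z_i$. It now suffices to find $T$ such that
\begin{itemize}
\item[(T1)] the eigenvalues of $T$ are simple and lie in $(-1,1)$, and $\DSpec(T)\cap\Lambda=\{\beta\}$;
\item[(T2)] the last $m$ coordinates of each eigenvector of $T$ are nonzero;
\item[(T3)] each $y\in Y$ is orthogonal to no eigenvector of $T$, and $R^Ty$ is nowhere-zero.
\end{itemize}
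For the last assertion of the lemma, we need (T3) for one vector $y\in\R^{m-1}$.

\smallskip
\emph{Step 2: the block associated with $\beta$.} If $m=1$, put $T_0=(\beta)$ and $o_1=1$. If $m\geq2$, let $o_1,\ldots,o_m$ be an orthonormal basis of $\R^m$ consisting of nowhere-zero vectors. Choose distinct $\sigma_1,\ldots,\sigma_{m-1}>0$ with $\beta\pm\sigma_j\in(-1,1)\setminus(\Lambda\cup F)$, and let $R_0$ have rows $\sigma_jo_j^T$. Since $o_m$ is nowhere-zero, we may choose the diagonal of a matrix $C_0\in S(G_2)$ so that $C_0o_m=o_1$. Put
$$T_0=\beta I+\begin{pmatrix}0&R_0\\R_0^T&\varepsilon C_0\end{pmatrix}.$$
For $\varepsilon=0$, the eigenvalues are $\beta\pm\sigma_j$ and $\beta$, with eigenvectors $(e_j,\pm o_j)$ and $(0,o_m)$. For every $\varepsilon$, the vector $(-\varepsilon\sigma_1^{-1}e_1,o_m)$ is a $\beta$-eigenvector. Choose a nowhere-zero $y\in\R^{m-1}$ such that $R_0^Ty$ is nowhere-zero, which is possible because the first row of $R_0$ is nowhere-zero. For small $\varepsilon>0$, the matrix $T_0$ satisfies (T1) and (T2), satisfies (T3) for this $y$, and has no eigenvalue in $F$. Fix such an $\varepsilon$. If $F=\emptyset$, we take $T=T_0$ and are done.

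\smallskip
\emph{Step 3: attaching $F$.} Let $P_0$ consist of the last $m$ columns of $I_{2m-1}$. For a matrix $\Omega$ with rows $\omega_f^T$, where $f\in F$ and $\omega_f\in\R^m$, define
$$T=\begin{pmatrix}\diag(F)&\Omega P_0^T\\P_0\Omega^T&T_0+tP_0P_0^T\end{pmatrix},\qquad t=\sum_{f\in F}\frac{\langle\omega_f,o_m\rangle^2}{f-\beta}.$$
This has the form required in Step 1. The Schur complement of $\diag(F)-\beta I$ in $T-\beta I$ is $\left(\begin{smallmatrix}0&R_0\\R_0^T&C'\end{smallmatrix}\right)$, where $\langle o_m,C'o_m\rangle=0$ by the choice of $t$. (For $m=1$ it is just $C'=0$.) As $R_0o_m=0$ and the range of $R_0^T$ is $o_m^\perp$, this matrix has a null vector of the form $(\xi,o_m)$. So $\beta$ is an eigenvalue of $T$ for every $\Omega$.

At $\Omega=0$, the eigenvalues of $T$ are simple and lie in $(-1,1)$. Hence its eigenvalues and suitably normalized eigenvectors are analytic functions of $\Omega$ in a ball around $0$. In a small enough ball, (T1)--(T3) only require finitely many analytic functions to be nonzero, so it suffices to check that none of them vanishes identically. This is clear for the coordinates of $R^Ty=\sum_fy_f\omega_f$. An eigenvector $(\eta,w)$ with eigenvalue $\mu$ satisfies
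\begin{equation}\label{eq:eig}
(\mu-f)\eta_f=\langle\omega_f,P_0^Tw\rangle\quad(f\in F),\qquad(\mu I-T_0-tP_0P_0^T)w=P_0\Omega^T\eta.
\end{equation}

First consider an eigenvector that equals $(0,w_0)$ at $\Omega=0$, where $T_0w_0=\mu_0w_0$. The requirements in (T1) and (T2) follow from Step 2 by continuity. By~\eqref{eq:eig},
$$\langle y,\eta\rangle=\sum_{f\in F}\frac{y_f\langle\omega_f,P_0^Tw_0\rangle}{\mu_0-f}+O(\|\Omega\|^2),$$
and the linear term is not identically zero.

Next consider the eigenvector that equals $(e_f,0)$ at $\Omega=0$, normalized by $\eta_f=1$. The matrix $K_f=P_0^T(fI-T_0)^{-1}P_0$ is symmetric and invertible, being the inverse of the Schur complement of $(f-\beta)I_{m-1}$ in $fI-T_0$. By~\eqref{eq:eig},
\begin{align*}
P_0^Tw&=K_f\omega_f+O(\|\Omega\|^2),\\
\mu-f&=\langle\omega_f,K_f\omega_f\rangle+O(\|\Omega\|^3),\\
\langle y,\eta\rangle&=y_f+\sum_{f'\neq f}\frac{y_{f'}\langle\omega_{f'},K_f\omega_f\rangle}{f-f'}+O(\|\Omega\|^3).
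\end{align*}
So none of $\mu-f$, $\langle y,\eta\rangle$ and the coordinates of $P_0^Tw$ vanishes identically. For small $\Omega$, the inequality $\mu\neq f$ implies $\mu\notin\Lambda$. This gives (T1)--(T3).
\end{proof}

\section{Spectral Reduction}\label{sec:red}

We now replace the diagonal block of a template by a matrix in $S(G_1)$.

\begin{lemat}\label{lem:subst}
Let $G=G_1\otimes G_2$, and let $M$ be a template for $G_2$ that is an $(F,Y)$-matrix. Suppose that each component $H$ of $G_1$ realizes a nonempty set $F_H\subseteq\Sigma$, that these sets cover $\Sigma$, and that any number belonging to two of them lies in $\Lambda$. Then $S(G)$ contains an $(F,Y)$-matrix.
\end{lemat}

\begin{proof}
Let $x_f$, $f\in F$, be the eigenvectors of $M$ given by Definition~\ref{def:realize}. Let $Z\subset\R^\Sigma$ consist of the columns of $B$ and the upper blocks of the vectors $\sum_fy_fx_f$ for $y\in Y$. All vectors of $Z$ are nowhere-zero. For $\theta\in\Sigma$, let $h_\theta$ be the number of components $H$ with $\theta\in F_H$. Put
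$$Y_H=\big\{(z_\theta/\sqrt{h_\theta})_{\theta\in F_H}\colon z\in Z\big\},$$
and choose an $(F_H,Y_H)$-matrix $A_H\in S(H)$, with eigenvectors $x_\theta^H$ extended by zeros to $V(G_1)$.

Let $A_1=\bigoplus_HA_H$, and let $X$ have the orthonormal columns $h_\theta^{-1/2}\sum_{H\colon\theta\in F_H}x_\theta^H$. Then $A_1X=XD$, and $Xz$ is nowhere-zero for every $z\in Z$. On the orthogonal complement of the range of $X$, each eigenvalue of $A_1$ either comes from condition (ii) for some $A_H$ or is a number $\theta$ with $h_\theta\geq2$. In both cases it lies in $\Lambda$. Now
$$A=\begin{pmatrix}A_1&XB\\B^TX^T&C\end{pmatrix}$$
belongs to $S(G)$. With $J=X\oplus I$ we have $AJ=JM$, and $A$ acts as $A_1$ on the orthogonal complement of the range of $J$. So the vectors $Jx_f$ show that $A$ is an $(F,Y)$-matrix.
\end{proof}

The next lemma is the inductive step in all our upper bounds.

\begin{lemat}\label{lem:join}
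Let $G=G_1\otimes G_2$ with $m=|G_2|\leq|G_1|$. Suppose that each component $H$ of $G_1$ is $c_H$-flexible, and put $c=\sum_Hc_H$. Let $F\subset(-1,1)$ satisfy $|F|\leq|G|$.
\begin{itemize}
\item[(a)] If $|F\cup\Lambda|\geq3$ and $c\leq|F\setminus\Lambda|+(|\Lambda|-1)m$, then $G$ realizes $F$.
\item[(b)] Let $\beta\in(\Lambda\cap(-1,1))\setminus F$, and suppose that $g$ of the components $H$ have $c_H=1$ and realize $\{\beta\}$. If
$$c-g\leq|F|+2m-2<c,$$
then $G$ realizes $F$. If in addition $F=\emptyset$ and $m\geq2$, then $G$ realizes $\{\beta\}$.
\end{itemize}
\end{lemat}

\begin{proof}
Fix a finite set $Y\subset\R^F\setminus\{0\}$.

(a) Let $p=\max\{m,c,|F|-m\}$. Then
$$p\leq|G_1|\quad\text{and}\quad|F|\leq p+m\leq|F\setminus\Lambda|+|\Lambda|m.$$
So we may extend $F$ by elements of $\Lambda$ to a list of $p+m$ numbers in which no value occurs more than $m$ times and there are $\min\{p+m,|F\cup\Lambda|\}$ distinct values. This number is at least three if $m\geq2$. Apply Lemma~\ref{lem:generic} to the diagonal matrix with these entries and to the vectors of $Y$, padded with zeros. We obtain a template that is an $(F,Y)$-matrix, with $|\Sigma|=p$ and $\Sigma\cap\Lambda=\emptyset$. As $c\leq p\leq|G_1|$, we may partition $\Sigma$ into sets $F_H$ with $c_H\leq|F_H|\leq|H|$. Now apply Lemma~\ref{lem:subst}.

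(b) Take the template of Lemma~\ref{lem:special}, and distribute the $|F|+2m-2$ elements of $\Sigma\setminus\{\beta\}$ as follows. Each component other than the $g$ specified ones receives $c_H$ elements, which uses $c-g$ of them. Fewer than $g$ elements are left, and they go to distinct specified components. At least one specified component remains, and each remaining one receives $F_H=\{\beta\}$. Lemma~\ref{lem:subst} shows that $G$ realizes $F$. If $F=\emptyset$ and $m\geq2$, the template may be chosen to be a $(\{\beta\},Y')$-matrix for every $Y'$, and the same distribution proves the last assertion.
\end{proof}

\section{Proof of Theorems \ref{thm:any} and \ref{thm:cograph}}\label{sec:proof}

We treat the cases $|\Lambda|=4,3,2$ in turn. Each induction is on the number of vertices and is trivial for $K_1$. In the inductive step for a connected cograph $G$, we write $G=G_1\otimes G_2$ as in Definition~\ref{def:kappa}, and $m=|G_2|$.

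\begin{prop}\label{prop:four}
If $|\Lambda|=4$, then every connected cograph is $1$-flexible and realizes $\{\beta\}$ for both $\beta\in\Lambda\cap(-1,1)$.
\end{prop}

\begin{proof}
Let $F$ be one of the sets to be realized, so that $|F\cap\Lambda|\leq1$. By induction, we may use Lemma~\ref{lem:join} with $c=g=\comp(G_1)$. If $c\leq|F\setminus\Lambda|+3m$, part (a) applies. Otherwise $c>|F|+2m-2\geq0=c-g$, and part (b) applies with an element $\beta$ of $\Lambda\cap(-1,1)$ that is not in $F$.
\end{proof}

\begin{prop}\label{prop:three}
Let $\Lambda=\{-1,\beta,1\}$ with $-1<\beta<1$, and let $G$ be a connected cograph.
\begin{itemize}
\item[(a)] $G$ is $\max\{1,\kappa(G)\}$-flexible.
\item[(b)] If $\kappa(G)=0$, then $G$ realizes $\{\beta\}$.
\item[(c)] If $|G|\geq2$ and $\delta(G)\leq0$, then $G$ realizes $\emptyset$.
\end{itemize}
\end{prop}

\begin{proof}
By induction, we may use Lemma~\ref{lem:join} with $c_H=\max\{1,\kappa(H)\}$ and $g=g(G_1)$, so that $c=\kappa(G_1)+g$. Note that $\delta(G)\leq c\leq|G_1|$, which gives $\kappa(G)\leq|G|$. Let $F$ be a set to be realized in (a), (b) or (c), and let $k=|F\setminus\Lambda|$. In each case $k\geq\delta(G)$. If $c\leq k+2m$, then Lemma~\ref{lem:join}(a) applies. Otherwise,
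$$\kappa(G_1)+\min\{2,g\}\leq k+2m<\kappa(G_1)+g.$$
It follows that $g\geq3$ and $c-g=\kappa(G_1)\leq k+2m-2<c$. So Lemma~\ref{lem:join}(b) applies to $F\setminus\Lambda$, and this proves (a) and (c). In case (b) we have $k=0$. If $m=1$, then $\kappa(G_1)=0$ and $g\geq3$, which gives $\kappa(G)=1$, a contradiction. Hence $m\geq2$, and the last assertion of Lemma~\ref{lem:join}(b) proves (b).
\end{proof}

We now show that this construction is optimal. Keep $\Lambda=\{-1,\beta,1\}$. For a symmetric matrix $A$ with spectrum in $[-1,1]$, let $e(A)$ be the number of its eigenvalues outside $\Lambda$, counted with multiplicity. Call $A$ \emph{covered} if every coordinate is nonzero in some eigenvector whose eigenvalue lies in $(-1,1)$.

\begin{prop}\label{prop:lower}
Let $G$ be a cograph and let $A\in S(G)$ have its spectrum in $[-1,1]$.
\begin{itemize}
\item[(a)] If $G$ is connected and $|G|\geq2$, then $e(A)\geq\delta(G)$.
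\item[(b)] If $A$ is covered, then $e(A)\geq\kappa(G)$.
\end{itemize}
\end{prop}

\begin{proof}
For disconnected $G$, part (b) follows by induction from the components. Let $G=G_1\otimes G_2$, and write
$$A=\begin{pmatrix}A_1&B\\B^T&A_2\end{pmatrix},\qquad A_1=\bigoplus_HA_H,$$
where $H$ runs over the components of $G_1$. The spectrum of $A_1$ lies in $[-1,1]$. If $A_1x=\pm x$ with $x\neq0$, then $(x,0)$ attains an extreme value of the Rayleigh quotient of $A$. So it is an eigenvector of $A$, and $B^Tx=0$. Hence each column of $B$ is a sum of eigenvectors of $A_1$ with eigenvalues in $(-1,1)$. These columns are nowhere-zero, so every $A_H$ is covered. By induction, $e(A_H)\geq\kappa(H)$.

Let $(a,b)$ be one of the intervals $(-1,\beta)$ and $(\beta,1)$, and let $U$ be spanned by the eigenvectors of $A_1$ with eigenvalues in $(a,b)$. If $u\in U$ is nonzero and $B^Tu=0$, then $A(u,0)=(A_1u,0)$, so the quadratic form of $(A-aI)(A-bI)$ is negative at $(u,0)$. Therefore $A$ has at least $\dim U-m$ eigenvalues in $(a,b)$. Adding over the two intervals gives $e(A)\geq e(A_1)-2m$.

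\smallskip
\noindent\textbf{Case 1:} \emph{$B^Tx=0$ for every $\beta$-eigenvector $x$ of $A_1$.} Each column of $B$ is then a sum of eigenvectors of $A_1$ with eigenvalues outside $\Lambda$. So $e(A_H)\geq1$ for every $H$, and
\begin{equation}\label{eq:case1}
e(A)\geq\kappa(G_1)+g(G_1)-2m\geq\delta(G).
\end{equation}

\noindent\textbf{Case 2:} \emph{$A_1x=\beta x$ and $B^Tx\neq0$ for some $x$.} A nonzero vector $u\in U\oplus\R x$ with $B^Tu=0$ has a nonzero component in $U$, so the quadratic form above is again negative at $(u,0)$. We gain one eigenvalue in each of the two intervals, and
$$e(A)\geq\kappa(G_1)+2-2m\geq\delta(G).$$

This proves (a). It also proves (b), unless $m=1$, $\kappa(G_1)=0$ and $g(G_1)\geq3$. In that situation, suppose that $e(A)=0$. By~\eqref{eq:case1} we are in Case 2. Any $\beta$-eigenvector $(u,t)$ of $A$, with $t\in\R$, satisfies $(A_1-\beta I)u+tB=0$, and the inner product with $x$ gives $t=0$. As $\beta$ is the only possible eigenvalue of $A$ in $(-1,1)$, the matrix $A$ is not covered.
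\end{proof}

By Propositions~\ref{prop:three} and~\ref{prop:lower}, $\kappa(G)$ is the minimum of $e(A)$ over the covered matrices $A\in S(G)$. In particular, it does not depend on the decompositions chosen in Definition~\ref{def:kappa}.

For two eigenvalues we use the following form of the scattering number~\cite{jung}:
$$s(H)=\max\{\comp(H-S)-|S|\colon S\subsetneq V(H)\}.$$
The empty set is allowed, so $1\leq s(H)\leq|H|$. Consider any join $G=G_1\otimes G_2$, and let $S$ be the union of $V(G_2)$ with an optimal set for each component $H$ of $G_1$. Then
\begin{equation}\label{eq:scatter}
\comp(G-S)-|S|=\sum_Hs(H)-|G_2|.
\end{equation}

\begin{prop}\label{prop:two}
If $\Lambda=\{-1,1\}$, then every connected cograph $G$ is $s(G)$-flexible.
\end{prop}

\begin{proof}
Let $s(G)\leq|F|\leq|G|$. By~\eqref{eq:scatter}, we have $\sum_Hs(H)\leq|F|+m$. By induction, Lemma~\ref{lem:join}(a) applies with $c_H=s(H)$.
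\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cograph}]
(a) Use the given decomposition in Definition~\ref{def:kappa}. Proposition~\ref{prop:four} gives $q(G)\leq4$. If $\delta(G)\leq0$, then $q(G)\leq3$ by Proposition~\ref{prop:three}(c). Conversely, if $q(G)\leq3$, then some $A\in S(G)$ has its spectrum in $\{-1,\beta,1\}$ for some $\beta\in(-1,1)$. Proposition~\ref{prop:lower}(a) gives $\delta(G)\leq e(A)=0$.

(b) Necessity follows from a standard orthogonality argument (compare~\cite{ahmadi}). If $q(G)=2$, then $A^2=I$ for some $A\in S(G)$. Let $\emptyset\neq S\subsetneq V(G)$. For each component $H$ of $G-S$, the block $B_H=A[V(H),S]$ is nonzero because $G$ is connected. For distinct components, $A^2=I$ gives $B_HB_{H'}^T=0$. So the row spaces of these blocks are nonzero and pairwise orthogonal in $\R^S$, and $\comp(G-S)\leq|S|$.

Conversely, let $G$ be $1$-tough, and take $\Lambda=\{-1,1\}$. We no longer assume $|G_1|\geq|G_2|$, so we may suppose that $G_2$ is connected. Put $p=\min\{|G_1|,|G_2|\}$. Applying~\eqref{eq:scatter} to both sides of the join, we find
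$$\sum_Hs(H)\leq p\quad\text{and}\quad s(G_2)\leq p,$$
where $H$ runs over the components of $G_1$. Choose $\Sigma\subset(-1,1)$ with $|\Sigma|=p$, and let $D=\diag(\Sigma)$ and $W=(I-D^2)^{1/2}$. By Proposition~\ref{prop:two}, $G_2$ realizes $-\Sigma$. Taking $Y$ to be the standard basis, we obtain $C\in S(G_2)$ and a nowhere-zero matrix $X$ with orthonormal columns such that $CX=-XD$ and all other eigenvalues of $C$ are $\pm1$. Then
$$M=\begin{pmatrix}D&WX^T\\XW&C\end{pmatrix}$$
is a template for $G_2$. On the range of $I\oplus X$ it acts as $\left(\begin{smallmatrix}D&W\\W&-D\end{smallmatrix}\right)$, whose square is $I$, so all its eigenvalues are $\pm1$. Partition $\Sigma$ into sets $F_H$ with $s(H)\leq|F_H|\leq|H|$. Proposition~\ref{prop:two} and Lemma~\ref{lem:subst}, with $F=\emptyset$, give a matrix in $S(G)$ with spectrum in $\{-1,1\}$. Since $G$ has an edge, $q(G)=2$.
\end{proof}

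\begin{proof}[Proof of Theorem~\ref{thm:any}]
Each component $H$ of $G$ has $q(H)\leq q(G)$, so we may assume that $G$ is connected. We may also assume that $|\Lambda|=q(G)$, which is at most $4$ by Proposition~\ref{prop:four}. If $q(G)\leq2$, apply an affine map to an optimal matrix. If $q(G)=3$, then $\delta(G)\leq0$ by Theorem~\ref{thm:cograph}(a), and Proposition~\ref{prop:three}(c) applies for every $\beta$. If $q(G)=4$, use Proposition~\ref{prop:four}.
\end{proof}

\section{Algorithm and Threshold Graphs}\label{sec:alg}

Theorem~\ref{thm:cograph}(a) gives a linear-time test for $q(G)=4$. Compute a cotree of $G$ by the algorithm of~\cite{CPS}, and attach the triple $(|H|,\kappa(H),g(H))$ to the subgraph $H$ at each node, working upwards.
\begin{itemize}
\item[(1)] At a leaf, the triple is $(1,0,1)$.
\item[(2)] At a $\cup$-node, add the triples of the children.
\item[(3)] At a $\otimes$-node, add the orders and compute $\delta$ and $\kappa$ from Definition~\ref{def:kappa}. Set $g=1$ if $\kappa=0$, and $g=0$ otherwise.
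\end{itemize}
By Corollary~\ref{cor:union}, $q(G)=4$ exactly when $\delta>0$ at the root of some component with at least two vertices. For threshold graphs, the recursion can be solved explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(b) Write $G=(H\cup kK_1)\otimes K_1$. Here $H$ is the connected threshold graph given by the prefix that ends at the second-to-last $1$, or $H$ is the vertex $v_1$ if the sequence has a single $1$. We claim that $\kappa(G)=1$ if $k\geq2$, and $\kappa(G)=0$ otherwise. By induction, $\kappa(H)\in\{0,1\}$.

If $\kappa(H)=1$, then $\delta(G)=\min\{2,k\}-1$, and the claim follows. If $\kappa(H)=0$, then $\delta(G)\leq0$ and $g(H\cup kK_1)=k+1$. So the exception in Definition~\ref{def:kappa} occurs exactly when $k\geq2$, and the claim follows again.

This computation also shows that $\delta(G)>0$ if and only if $k\geq2$ and $\kappa(H)=1$. By the claim applied to $H$, we have $\kappa(H)=1$ if and only if the sequence of $H$ is $b'001$ with $b'$ nonempty. Now use Theorem~\ref{thm:cograph}(a).

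(a) By Theorem~\ref{thm:cograph}(b), we must show that the suffix condition is equivalent to $1$-toughness. For $i\geq2$, let $S_i=\{v_j\colon j\geq i,\ b_j=1\}$, and let $z_i$ be the number of zeros in $b_i\cdots b_n$. Since $\comp(G-S_i)\geq z_i+1$, toughness implies $z_i<|S_i|$.

Conversely, assume that $z_i<|S_i|$ for all $i\geq2$, and let $\emptyset\neq S\subsetneq V(G)$. If $v_n\notin S$, then $G-S$ is connected. Otherwise, let $j<n$ be the largest index with $b_j=1$ and $v_j\notin S$, or let $j=1$ if there is none. The vertices among $v_1,\ldots,v_j$ that are outside $S$ lie in at most one component of $G-S$, and $S_{j+1}\subseteq S$. Hence
$$\comp(G-S)\leq1+z_{j+1}\leq|S_{j+1}|\leq|S|.$$

Part (c) follows because $2\leq q(G)\leq4$.
\end{proof}

The prefix $b'$ in Theorem~\ref{thm:threshold}(b) starts with $0$ and may have any length from $1$ to $n-6$. So for $n\geq6$, exactly $2^{n-6}-1$ of the $2^{n-2}$ connected threshold graphs on $n$ vertices have $q(G)=4$.

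\section{Final Remarks}\label{sec:final}

Our results give $q(G)$ for all threshold graphs and decide whether $q(G)=4$ for all cographs. They fall short of a formula for all cographs in one case. If $G$ is a $1$-tough join of two disconnected cographs and $\delta(G)\leq0$, then we prove only that $q(G)\in\{2,3\}$. Both values occur. The graph $K_{3,3}$ has $q=2$, while the Hamiltonian graph $3K_1\otimes(K_1\cup K_2)$ has $q>2$ by the classification of joins of unions of cliques in~\cite[Theorem~4.10]{LOS22}. For such joins, every component on one side must be paired with every component on the other through a common eigenvalue, after a change of sign. This leads to the problem of compatible multiplicity matrices studied in~\cite{LOS22,LOS25}.

Unlike the constructions in~\cite{AFHST,AHLST}, ours relies on generic choices and does not give closed formulas for the entries. It would be interesting to have explicit matrices with three eigenvalues for the threshold graphs in Theorem~\ref{thm:threshold}(c).

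\end{document}
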